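\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{A symmetry selection rule for phonon lineshapes\\
in disordered superconductors with anisotropic gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lineshape of zone-center phonons in a singlet superconductor is studied in the presence of nonmagnetic disorder and a Zeeman energy $h$. A phonon that transforms like the gap is shown to keep a pair-breaking channel which disorder does not dephase. The weight of this channel obeys an exact lower bound for arbitrary disorder. For the $B_{1g}$ phonon of a weakly disordered $d_{x^2-y^2}$ superconductor the bound is at least two thirds of the clean linewidth. In the conserving $T$-matrix approximation, for any impurity strength and concentration, the bound equals the height of an unbroadened step in the linewidth at $\omega=2h$. The step comes with a logarithmically divergent frequency shift and a zero of the spectral function, and it is absent for phonons of other symmetry. In zero field the same channel gives a nonanalytic $\omega^2$ term in the damping. These effects depend on the phase of the gap, and distinguish $d$-wave from anisotropic $s$-wave and $d+id'$ pairing in a single sample.
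\end{abstract}
\maketitle

\section{Introduction}

An optical phonon coupled to conduction electrons changes its frequency and width when a superconducting gap opens, and these changes have long been used to locate the gap \cite{ZZ}. Devereaux showed that for an anisotropic gap they depend on the symmetry of the vibration \cite{D94}. In a clean $d_{x^2-y^2}$ superconductor the damping of a $B_{1g}$ phonon starts as $\omega^3$ and diverges logarithmically at $2\Delta_0$, whereas that of an $A_{1g}$ phonon starts linearly and has a broad maximum. The same correlation function describes the electronic Raman continuum. Its theory in the clean limit now includes gauge-invariant vertex corrections \cite{gauge}, a classification of the singularities \cite{sing}, and selection rules for pair creation \cite{rules} and for collective modes \cite{YM}.

This way of finding the gap symmetry has two limitations. The clean pair-breaking spectrum contains only $|\Delta_{\bf k}|$, so it does not separate a $d$-wave gap from an $s$-wave gap of the same modulus. Moreover, its sharp features do not survive disorder. Impurities round the peak and make the $B_{1g}$ response linear at low frequency like the others \cite{D95,DK,WC}. The sign of the gap can then be inferred from the trend of the spectra with impurity content. The work closest to ours is that of Devereaux and Kampf \cite{DK}. They solved the impurity ladder and noticed that one of its terms contributes only in the channel having the symmetry of the gap. They found its effect on the zero-field spectra to be minor.

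It is shown here that this ladder contains a singularity which no amount of nonmagnetic scattering broadens. The singularity comes from the creation of two quasiparticles of opposite spin in the same exact eigenstate. A Zeeman field blocks this process below $\omega=2h$. In a clean system the resulting edge is present for every phonon. We find that impurities remove it for the other symmetries and leave it sharp for the phonon that transforms like the gap. Its height is given by one-particle spectral functions alone. The protected channel is established in Sec.~II with disorder treated exactly. The full selection rule is derived in Secs.~III and IV within the self-consistent $T$-matrix approximation, for a general band and without particle-hole symmetry.

Several ingredients are known. The use of exact eigenstates goes back to Anderson \cite{And}, and the soft mode involved is familiar from the theory of quasiparticle localization \cite{CI}. The Zeeman response of $d$-wave superconductors was studied in Refs.~\cite{YS,Gri}, and a sharp Zeeman anomaly in the tunneling spectrum of dirty superconductors in Ref.~\cite{AA}. To our knowledge the bound, the edge and its selection rule are new.

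\section{Phonon self-energy for arbitrary disorder}

For a phonon of bare frequency $\omega_0$ and retarded self-energy $\Sigma=\Sigma'+i\Sigma''$, the spectral function is
\begin{equation}
{\cal A}(\omega)=\frac{4\omega_0^2|\Sigma''|}
{(\omega^2-\omega_0^2-2\omega_0\Sigma')^2+4\omega_0^2\Sigma''^2}.
\label{spec}
\end{equation}
We describe the electrons on a lattice of $M$ sites by the Nambu spinor $\Psi=(c_\uparrow,c^\dagger_\downarrow)$. The Hamiltonian is $\Psi^\dagger(H-h)\Psi$ and the phonon couples to $\Psi^\dagger O\Psi$, where
\begin{equation}
H=\hat\xi\,\tau_3+\hat\Delta\,\tau_1,\qquad O=\hat g\,\tau_3 .
\end{equation}
The field acts only on the spins. The $M\times M$ matrices $\hat\xi$, $\hat\Delta$ and $\hat g$ are real and symmetric but otherwise arbitrary. They may contain random site energies, random hopping, extended defects and the suppression of the gap near those defects. Let $H|\alpha\rangle=\lambda_\alpha|\alpha\rangle$. In the pair approximation of Ref.~\cite{D94}, where the pair potential does not follow the ions,
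\begin{equation}
-\Sigma''(\omega)=\frac{\pi}{M}\sum_{\alpha\beta}|\langle\beta|O|\alpha\rangle|^2
\,[f(\lambda_\beta-h)-f(\lambda_\alpha-h)]\,\delta(\omega-\lambda_\alpha+\lambda_\beta),
\label{gold}
\end{equation}
with $f$ the Fermi function. Every term is nonnegative for $\omega>0$.

Since $\tau_2H\tau_2=-H$, the state $|\bar\alpha\rangle=\tau_2|\alpha\rangle$ has energy $-\lambda_\alpha$. The matrix element between the two partners is an expectation value,
\begin{equation}
\langle\bar\alpha|O|\alpha\rangle=im_\alpha,\qquad
m_\alpha=\langle\alpha|Q|\alpha\rangle,\qquad Q=\hat g\,\tau_1 .
\end{equation}
Thus $m_\alpha$ is the rate at which the level moves when the phonon form factor is admixed to the gap. It carries no random phase and can have a nonzero mean. We define the disorder-averaged densities
\begin{equation}
\rho(E)=\frac1M\overline{\sum_\alpha\delta(E-\lambda_\alpha)},\qquad
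\rho_Q(E)=\frac1M\overline{\sum_\alpha m_\alpha\,\delta(E-\lambda_\alpha)} .
\end{equation}
Keeping only $\beta=\bar\alpha$ in Eq.~(\ref{gold}), averaging, and applying the Cauchy--Schwarz inequality gives
\begin{equation}
-\Sigma''(\omega)\ \ge\ \Phi(\omega)\,\frac{\pi}{2M}\overline{\sum_\alpha m_\alpha^2\,\delta(\omega/2-\lambda_\alpha)}
\ \ge\ \Phi(\omega)\,J(\omega/2),
\label{bound}
\end{equation}
where
\begin{equation}
J(E)=\frac{\pi}{2}\,\frac{\rho_Q(E)^2}{\rho(E)},\qquad
\Phi(\omega)=\frac12\left[\tanh\frac{\omega+2h}{4T}+\tanh\frac{\omega-2h}{4T}\right].
\label{J}
\end{equation}
The Cauchy--Schwarz step holds equally if the $\delta$ function is replaced by a nonnegative window, as is needed for a discrete spectrum. At $T=0$ the factor $\Phi$ equals $\Theta(\omega-2h)$. Hence, whatever the disorder, a part of the damping of size at least $J$ is switched off abruptly at $\omega=2h$.

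Symmetry decides whether this bound is nonzero. Let the gap and the vertex transform with characters $\chi_\Delta=\pm1$ and $\chi_g=\pm1$, and let the disorder respect the point group on average. A point operation, combined with conjugation by $\tau_3$ when $\chi_\Delta=-1$, maps the ensemble of Hamiltonians onto itself. It multiplies $Q$ by $\chi_g\chi_\Delta$. Therefore
\begin{equation}
J\equiv0\quad\text{unless}\quad\chi_g=\chi_\Delta .
\label{rule}
\end{equation}
Conversely, $\int E\rho_Q\,dE=(2/M)\overline{\Tr\hat g\hat\Delta}$, so $J$ cannot vanish identically if the vertex overlaps the gap.

To find the size of $J$ we use the cylindrical Fermi surface of Ref.~\cite{D94}, with constant density of states $N_F$ per spin, $\Delta=\Delta_0\cos2\phi$ and $g=\sqrt2\,g_0\cos2\phi$. Integration over the band energy gives
\begin{equation}
\rho=2N_F\Im\Big\langle\frac{\tilde z}{\sqrt{\Delta^2-\tilde z^2}}\Big\rangle,\qquad
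\rho_Q=2N_F\Im\Big\langle\frac{g\Delta}{\sqrt{\Delta^2-\tilde z^2}}\Big\rangle ,
\label{cyl}
\end{equation}
where the brackets denote the average over $\phi$. In the clean limit $\tilde z=E+i0$. With point impurities in the $T$-matrix approximation $\tilde z=E-\sigma_0$, where $\sigma_0$ is the $\tau_0$ part of the electron self-energy, and $\Im\tilde z>0$ because of the nodes. In terms of complete elliptic integrals of modulus $1/\tilde x=\Delta_0/\tilde z$,
\begin{equation}
J=4N_Fg_0^2\,
\frac{\big(\Re\{\tilde x\,[{\rm K}(1/\tilde x)-{\rm E}(1/\tilde x)]\}\big)^2}{\Re {\rm K}(1/\tilde x)} .
\label{ell}
\end{equation}
This is positive for every $E>0$ and every scattering rate that leaves $\Delta_0\neq0$. Indeed $g\Delta$ has a fixed sign, so $\rho_Q$ can vanish only if $\tilde z$ is purely imaginary. In that case $\sigma_0$ is purely imaginary too, and $E=0$.

In the clean limit we can compare $J$ with the whole $B_{1g}$ damping at $T=h=0$, which is $-\Sigma_0''=(\pi N_F/E)\Re\langle g^2\Delta^2/\sqrt{E^2-\Delta^2}\rangle$ with $E=\omega/2$. Put $x=E/\Delta_0$, and substitute $\cos2\phi=x\sin\theta$ for $x<1$ or $\cos2\phi=\sin\theta$ for $x>1$. Then $J/|\Sigma_0''|=[\sin^2\theta]^2/[\sin^4\theta]$, where $[\cdots]$ is the average with weight $(1-\nu^2\sin^2\theta)^{-1/2}$ and $\nu=\min(x,1/x)$. With $c_1=-[\cos2\theta]$ and $c_2=[\cos4\theta]$,
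\begin{equation}
3[\sin^2\theta]^2-2[\sin^4\theta]=\tfrac14\,(2c_1+3c_1^2-c_2).
\end{equation}
The weight is a positive combination of the powers $\sin^{2j}\theta$. Each power separately has $c_1=j/(j+1)$ and $c_2=c_1(j-1)/(j+2)$. Hence $0\le c_2\le c_1$ for the combination, and
\begin{equation}
J(\omega/2)\ \ge\ \tfrac23\,|\Sigma_0''(\omega)|\qquad\text{for all }\omega>0.
\label{23}
\end{equation}
The ratio tends to $2/3$ at low frequency, where $J=\frac\pi2N_Fg_0^2x^3$, and to one at $2\Delta_0$.

Equation (\ref{23}) also gives the weak-disorder limit of the exact bound. For a Lipschitz window $\eta$, the Hilbert--Schmidt norm of $\eta(H)-\eta(H_0)$ is at most a constant times that of $H-H_0$, where $H_0$ is the clean Hamiltonian. The smoothed $\rho$ and $\rho_Q$ therefore tend to their clean values as the disorder becomes weak or dilute.

\section{Impurity vertex corrections}

A lower bound does not show that the rest of the damping is continuous at $2h$, or that other phonons have no edge. For this we need the whole self-energy. We take point impurities of concentration $n>0$ and finite strength $u\ne0$ in the self-consistent $T$-matrix approximation \cite{HWE,DK},
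\begin{equation}
G_k(z)=[z-H_k-\sigma(z)]^{-1},\qquad \sigma=nt,\qquad t^{-1}=\tau_3/u-\int_kG_k .
\label{scta}
\end{equation}
Here $\int_k$ is the average over the Brillouin zone, and $H_k=\xi_k\tau_3+\Delta_k\tau_1+\Delta'_k\tau_2$ is continuous in $k$. Two cases are treated. For a \emph{real gap}, $\Delta'=0$ and the functions $1,\xi_k,\Delta_k$ are linearly independent. For a \emph{complex gap}, such as $d_{x^2-y^2}+id_{xy}$, the functions $1,\xi_k,\Delta_k,\Delta'_k$ are linearly independent.

We use the causal solution. It is analytic off the real axis, obeys $\sigma(z^*)=\sigma(z)^\dagger$, and has $\Im\sigma\equiv(\sigma-\sigma^\dagger)/2i\le0$ for $\Im z>0$. It is fixed by iteration at large $|z|$ and so inherits the symmetries of the model. For a real gap these give Eq.~(\ref{rule}), as well as $\sigma^T=\sigma$ and $\tau_2\sigma(z)\tau_2=-\sigma(-z)$.

Our one regularity assumption is that $\sigma$ and $G_k$ stay bounded as $z$ approaches the real axis, so that no undamped pole remains. This is automatic wherever $\sigma$ has a finite limit with a positive definite scattering rate $\Gamma(E)=-\Im\sigma(E+i0)$.

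The conserving correlation function of two vertices $V_k$ and $V'_k$ is
\begin{gather}
P_{VV'}(z_1,z_2)=\int_k\Tr\big[V_kG_k(z_1)(V'_k+X)G_k(z_2)\big],\label{P}\\
(1-{\cal K})X=nt_1\Big[\int_kG_k(z_1)V'_kG_k(z_2)\Big]t_2,\qquad
{\cal K}X=nt_1\Big[\int_kG_k(z_1)XG_k(z_2)\Big]t_2,\nonumber
\end{gather}
with $t_j=t(z_j)$. Cyclicity of the trace gives $P_{VV'}(z_1,z_2)=P_{V'V}(z_2,z_1)$. Subtracting Eq.~(\ref{scta}) at two frequencies yields the Ward identity
\begin{equation}
(1-{\cal K})(z_1-z_2-\sigma_1+\sigma_2)=z_1-z_2 .
\label{ward}
\end{equation}
For the unit vertex it implies
\begin{equation}
P_{V1}=P_{1V}=\frac{{\cal G}_V(z_2)-{\cal G}_V(z_1)}{z_1-z_2},\qquad
{\cal G}_V=\int_k\Tr V_kG_k .
\label{ward2}
\end{equation}
We write ${\cal G}_V(E-i0)-{\cal G}_V(E+i0)=2\pi i\rho_V(E)$, which agrees with the notation of Sec.~II when $\rho_1=\rho$.

The task is to find all real energies at which $1-{\cal K}$ is singular. We adapt the equality argument used for positive maps and for transfer operators of matrix product states \cite{CP}. Define $A_k(z)=\sqrt n\,t(z)G_k(z)$, so that ${\cal K}X=\int_kA_k(z_1)XA_k(z_2^*)^\dagger$. At $z_2=z_1^*$, Eq.~(\ref{ward}) becomes
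\begin{equation}
W=1+\int_kA_kWA_k^\dagger,\qquad W=1-\frac{\Im\sigma(z)}{\Im z}\ge1 .
\label{W}
\end{equation}
Any sequence of points $z$ approaching a real $E$ has a subsequence on which $\sigma$, $G_k$ and $w=W/\Tr W$ converge. We call the limit a boundary value at $E$. For a boundary value $t$ is invertible, and
\begin{equation}
\int_kA_kwA_k^\dagger\le w,\qquad \sqrt n\,A_k^{-1}=(E-H_k)t^{-1}-n .
\label{A}
\end{equation}

We first ask whether all the $A_k$ can share an eigenvector $e$. Let $y\perp e$ and $v=t^{-1}e$. Equation (\ref{A}) then requires $y^\dagger(E-H_k)v=0$ for all $k$. By linear independence, the rank-one matrix $vy^\dagger$ has no $\tau_1$ or $\tau_3$ component. It also has no $\tau_0$ component if $E\neq0$, and no $\tau_2$ component if the gap is complex. Either of these further conditions is incompatible with rank one.

The only possibility left is a real gap at $E=0$, with $vy^\dagger\propto1\pm\tau_2$. Then $e$ is an eigenvector of $\tau_2$ and $e^\dagger t^{-1}e=0$. Since $t$ is symmetric, this means $\Tr t^{-1}=0$, and so $\rho(0)=0$. Apart from this exception there is no common eigenvector.

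It follows that $w$ is always positive definite. If it had rank one, the inequality in Eq.~(\ref{A}) would make its range a common eigenvector of the $A_k$. In the exceptional case $w$ is a real matrix, and its range cannot be spanned by an eigenvector of $\tau_2$.

Now take boundary values at $E_1$ and $E_2$, not both exceptional, and set
\[
a_k=w_1^{-1/2}A_k(z_1)w_1^{1/2},\qquad
b_k=w_2^{-1/2}A_k(z_2^*)w_2^{1/2},\qquad
Y=w_1^{-1/2}Xw_2^{-1/2}.
\]
Then $\int_ka_ka_k^\dagger\le1$ and $\int_kb_kb_k^\dagger\le1$, and ${\cal K}$ acts as $Y\mapsto\int_ka_kYb_k^\dagger$. By the Cauchy--Schwarz inequality this map does not increase the operator norm. If either frequency is off the real axis, Eq.~(\ref{W}) makes it a strict contraction, and the ladder converges.

Suppose that $Y$ is a fixed point with $\|Y\|=1$, and let $y$ be a unit vector with $|Yy|=1$. Then $\int_k(a_k^\dagger Yy)^\dagger Yb_k^\dagger y=1$, so
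\begin{equation}
\int_k|a_k^\dagger Yy-Yb_k^\dagger y|^2
=\int_k|a_k^\dagger Yy|^2+\int_k|Yb_k^\dagger y|^2-2\le0 .
\end{equation}
Hence $a_k^\dagger Yy=Yb_k^\dagger y$ and $|Yb_k^\dagger y|=|b_k^\dagger y|$ for all $k$. The null space of $1-Y^\dagger Y$ is thus invariant under every $b_k^\dagger$, and its image under $Y$ is invariant under every $a_k^\dagger$. If it were one-dimensional, both families would have a common eigenvector. Therefore $Y$ is unitary and
\begin{equation}
a_k=Yb_kY^\dagger\quad\text{for all }k .
\label{sim}
\end{equation}

Equation (\ref{sim}) says that $A_k(z_1)=SA_k(z_2^*)S^{-1}$ with $S$ independent of $k$. Inverting it with the help of Eq.~(\ref{A}) gives
\begin{equation}
E_1-H_k=S(E_2-H_k)S',\qquad S'=(t_2^\dagger)^{-1}S^{-1}t_1 .
\end{equation}
Linear independence yields $\tau_3=S\tau_3S'$, $\tau_1=S\tau_1S'$ and $E_1=E_2SS'$. The first two relations make $S$ commute with $\tau_2$, so $S=s_0+s_2\tau_2$ and $S'=(s_0-s_2\tau_2)^{-1}$. Unless $E_1=E_2=0$, the third makes $SS'$ a scalar, which requires $s_2=0$ or $s_0=0$. A complex gap also demands $\tau_2=S\tau_2S'$, and this excludes $s_0=0$. For $(E_1,E_2)\ne(0,0)$, then, $1-{\cal K}$ can be singular only if
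\begin{equation}
\begin{aligned}
&\text{(i)}&& E_1=E_2\ \text{ and }\ \sigma_1=\sigma_2^\dagger,\quad\text{or}\\
&\text{(ii)}&& \text{the gap is real, }\ E_1=-E_2\ \text{ and }\ \sigma_1=-\tau_2\sigma_2^\dagger\tau_2 .
\end{aligned}
\label{poles}
\end{equation}

This result also controls the one-particle functions. By Eq.~(\ref{ward}), the difference of two retarded boundary values at the same $E\ne0$ is a fixed point of ${\cal K}$. If it were nonzero, (i) together with $\Im\sigma_{1,2}\le0$ would make them Hermitian and equal, a contradiction. So $\sigma$ is continuous up to the real axis for $E\neq0$.

Next, the Jacobian of Eq.~(\ref{scta}) with respect to $\sigma$ is $1-{\cal K}(z,z)$. If $E\ne0$ and $\rho(E)>0$, then $\sigma(E+i0)$ is not Hermitian and the Jacobian is invertible. By the implicit function theorem, $\sigma$ continues analytically through the axis at $E$.

Case (i) contains the diffusion pole, whose residue we now need. Let $\rho(E)>0$, and let $z$ and $z'$ lie near $E$, continued from above and from below respectively. At $z=z'=E$ the matrix $\Gamma\propto w$ is positive definite and is a fixed point of ${\cal K}$. It is the only one up to scale, because by Eq.~(\ref{sim}) any fixed $Y$ commutes with all the $a_k$ and is therefore a scalar. A contraction has no Jordan block at eigenvalue one, so this eigenvalue is simple. It continues to an analytic eigenvalue $\kappa(z,z')$ with a rank-one projector $\Pi$, and
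\begin{equation}
P_{VV'}=\frac{l_V\,r_{V'}}{1-\kappa}+C_{VV'}
\end{equation}
with $l$, $r$ and $C$ analytic.

At $z=z'=E$ we may take $l_1=\int_k\Tr G_k\Gamma G_k^\dagger>0$ and $r_1\Gamma=\Pi{\cal K}1=\Pi1$. There $\Pi$ is a limit of averages of powers of ${\cal K}$, so it preserves positivity. Since $1\ge\Gamma/\|\Gamma\|$, we have $r_1>0$. The double pole cancels in $P_{VV'}P_{11}-P_{V1}P_{1V'}$, and $l_1r_1\ne0$. Consequently $P_{VV'}-P_{V1}P_{1V'}/P_{11}$ is analytic. Inserting Eq.~(\ref{ward2}), we obtain
\begin{equation}
P_{VV'}(z,z')=\frac{2\pi i}{z-z'}\,
\frac{\rho_V\,\rho_{V'}}{\rho}\bigg|_{(z+z')/2}+\text{analytic}.
\label{diff}
\end{equation}

Case (ii) is the image of this pole. For a real gap we may replace $G_k(z_2)$ by $-\tau_2G_k(-z_2)\tau_2$ in Eq.~(\ref{P}), and likewise $t_2$. This gives $[{\cal K}(z_1,z_2)X]\tau_2={\cal K}(z_1,-z_2)(X\tau_2)$ and
\begin{equation}
P_{VV'}(z_1,z_2)=-P_{\tau_2V,\,V'\tau_2}(z_1,-z_2),\qquad
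P_{OO}(z_1,z_2)=-P_{QQ}(z_1,-z_2).
\label{chiral}
\end{equation}

\section{Temperature and field dependence}

The field shifts the Matsubara frequencies $i\epsilon_l$ by $h$. The standard continuation of $T\sum_lP_{OO}$ to real frequency gives
\begin{align}
\Sigma(\omega)={}&T\sum_{\epsilon_l>0}P_{OO}(h+\omega+i\epsilon_l,\,h+i\epsilon_l)
+T\sum_{\epsilon_l>0}P_{OO}(h-i\epsilon_l,\,h-\omega-i\epsilon_l)\nonumber\\
&+\int\frac{dE}{2\pi i}\,[f(E-h)-f(E+\omega-h)]\,P_{OO}(E+\omega+i0,\,E-i0).
\label{three}
\end{align}
Fix the gap, and fix $h>0$ with $\rho(h)>0$. We examine the three terms as $(\omega,T)\to(2h,0)$.

In the first sum the arguments reach the real axis near $(3h,h)$, where neither condition in Eq.~(\ref{poles}) holds. The summand is continuous down to $\epsilon=0$ and falls off as $\epsilon^{-2}$. This term is therefore continuous at $(2h,0)$.

In the integral, (i) is impossible and (ii) could hold only at $E=-\omega/2$. There $\sigma_2=-\tau_2\sigma_1\tau_2$, so (ii) would make $\sigma_1$ Hermitian, contrary to $\rho(\omega/2)>0$. Boundary values at bounded energies form a compact set, and ${\cal K}\to0$ at large $|E|$. Thus $P_{OO}$ is uniformly bounded along the path, and it is continuous except possibly at $E=0$ and $E=-\omega$. By dominated convergence the integral is continuous at $(2h,0)$ as well.

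In the second sum the arguments reach the axis near $(h,-h)$. For a complex gap this is again a regular point. For a real gap, Eqs.~(\ref{chiral}) and (\ref{diff}) give, for $\epsilon$ below a small fixed cutoff $\Lambda$,
\begin{equation}
P_{OO}(h-i\epsilon,\,h-\omega-i\epsilon)
=-P_{QQ}(\omega-h+i\epsilon,\,h-i\epsilon)
=-\frac{2J(\omega/2)}{\epsilon+i(2h-\omega)/2}+\text{analytic}.
\label{summand}
\end{equation}
The sum over $\epsilon_l=2\pi T(l+\frac12)<\Lambda$ is a difference of two digamma functions $\psi$. The one at the cutoff equals $-\ln T$ plus a term that is continuous at $(2h,0)$. We arrive at the main result for a real gap,
\begin{equation}
\Sigma(\omega)=\frac{J(\omega/2)}{\pi}
\left[\psi\Big(\frac12+i\,\frac{2h-\omega}{4\pi T}\Big)+\ln\frac Th\right]+\Sigma_{\rm reg}(\omega,T),
\label{main}
\end{equation}
where $\Sigma_{\rm reg}$ is continuous at $(2h,0)$ and $J$ is given by Eq.~(\ref{J}). For a complex gap only $\Sigma_{\rm reg}$ is present.

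Since $\Im\psi(\frac12+iy)=\frac\pi2\tanh\pi y$, Eq.~(\ref{main}) gives, up to continuous terms,
\begin{equation}
-\Sigma''=\frac{J(h)}{1+e^{(2h-\omega)/2T}},\qquad
\Sigma'\big|_{T=0}=\frac{J(h)}{\pi}\ln\frac{|\omega-2h|}{h},\qquad
\Sigma'\big|_{\omega=2h}=\frac{J(h)}{\pi}\ln\frac Th .
\label{edge}
\end{equation}
The width of the step is set by the temperature alone, and impurities affect only its height. That height equals the exact lower bound of Sec.~II, evaluated with the $T$-matrix spectral functions.

By Eq.~(\ref{rule}) the step is absent unless the phonon transforms like the gap. A $d_{x^2-y^2}$ gap gives a step for $B_{1g}$, of nonzero height (\ref{ell}), and none for $B_{2g}$. A $d_{xy}$ gap gives the reverse. A gap $\Delta_0|\cos2\phi|$ or a $d_{x^2-y^2}+id_{xy}$ gap gives a step in neither channel.

Screening and the motion of the order parameter do not change these statements for a real gap, provided the pairing interaction is separable in the channel of the gap. The density, amplitude and phase vertices are invariant under the combined operations used for Eq.~(\ref{rule}). At ${\bf q}=0$ they therefore mix only with an $A_{1g}$ phonon. If the gap is not itself $A_{1g}$, every invariant vertex $V$ has $\rho_{V\tau_2}=\rho_{\tau_2V}=0$, because $\tau_2$ changes sign when $\chi_\Delta=-1$. By Eqs.~(\ref{diff}) and (\ref{chiral}), all the correlation functions entering the screened $A_{1g}$ self-energy are then free of the edge. We make no claim for a screened $A_{1g}$ phonon when the gap is also $A_{1g}$.

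One complex state falls outside our independence assumption, namely $d+is$ with a strictly constant component $\Delta_s$. It can be treated exactly, since $H+\Delta_s\tau_2$ leaves the plane of $|\alpha\rangle$ and $|\bar\alpha\rangle$ invariant. With Pauli matrices $\eta_j$ in that plane, the Hamiltonian is $\lambda_\alpha\eta_3+\Delta_s\eta_1$, and the $\eta_2$ component of $O$ is $m_\alpha$. The transition at $\omega=2(\lambda_\alpha^2+\Delta_s^2)^{1/2}$ thus keeps a weight of at least $m_\alpha^2$. The protected channel survives, but the field can block it only if $h>|\Delta_s|$.

The selection rule also leaves a trace in zero field. Take a real gap in the gapless regime, meaning that $\sigma(i0)$ exists and $\rho(0)>0$. Then $E=0$ is not exceptional, and the fixed points of ${\cal K}(i0,-i0)$ are the multiples of $\Gamma(0)$. Those of ${\cal K}(i0,i0)$ are therefore the multiples of $\Gamma(0)\tau_2$. Now $\Gamma(0)$ is real and symmetric and commutes with $\tau_2$, so it is a scalar and $\Gamma(0)\tau_2$ is antisymmetric. The Jacobian of Eq.~(\ref{scta}) is thus invertible on the symmetric matrices, among which $\sigma$ lies. It follows that $\sigma$ continues analytically through $E=0$, and Eq.~(\ref{diff}) holds there too.

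Set $T=h=0$ in Eq.~(\ref{three}), so that the sums become integrals over $\epsilon/2\pi$. The last term is the integral of an analytic function over $-\omega<E<0$, divided by $\omega$, and is analytic near $\omega=0$. Each of the first two terms contains the pole (\ref{summand}) with $h=0$. Hence
\begin{equation}
\Sigma(\omega)=\frac{2}{\pi}J(\omega/2)\ln(-i\omega)+\text{analytic}.
\end{equation}
Since $\rho$ is even, $\rho_Q$ is odd and $\Sigma(-\omega)=\Sigma(\omega)^*$, the analytic term has an odd imaginary part. For small $\omega>0$,
\begin{equation}
-\Sigma''(\omega)=\gamma_1\,\omega+\frac{\pi\rho_Q'(0)^2}{8\rho(0)}\,\omega^2+\gamma_3\,\omega^3+\cdots .
\label{zero}
\end{equation}
Odd powers are allowed in every channel. The even powers sum to $J(\omega/2)$ and occur only in the channel of the gap. In a disordered sample, Eq.~(\ref{zero}) takes the place of the clean distinction between $\omega^3$ and $\omega$.

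\section{Entire spectral function and field-induced satellite}

The satellite discussed in Ref.~\cite{D94} is tied to the singularity at $2\Delta_0$, which impurities round off. Equation (\ref{main}) produces a structure that they do not. At $T=0$, $\Sigma''$ stays bounded near $2h$ while $\Sigma'$ diverges, and Eq.~(\ref{spec}) gives
\begin{equation}
{\cal A}(\omega)\simeq\frac{\pi^2\,|\Sigma''(2h\pm0)|}{J(h)^2\ln^2(|\omega-2h|/h)}\ \to\ 0,
\qquad\omega\to2h\pm0 .
\end{equation}
Whenever $J(h)>0$, the spectral function has an exact zero at the Zeeman frequency. This holds for any coupling strength, and also when a smooth anharmonic width is added to $\Sigma$. The spectrum is cut into a main line and a satellite by a notch that moves linearly with the field. Because the logarithm varies slowly, the notch is broad only if $J$ is comparable to both the total width and the detuning $|\omega_0-2h|$. For a damped phonon of another symmetry, ${\cal A}$ passes through $2h$ continuously and stays positive.

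For weak coupling the line follows $\Sigma(\omega_0)$. As the field sweeps through $2h=\omega_0$, the half width of the phonon with the symmetry of the gap drops by $J$, over a range of $h$ of order $T$. At the crossing its frequency softens as $(J/\pi)\ln T$ on cooling. For the other phonons neither feature becomes singular as $T\to0$.

\section{Conclusions and relation to experiment}

We have found a symmetry dependence of the phonon lineshape that measures $\Delta_{\bf k}$ rather than its modulus and that stays sharp in a dirty sample. The bound (\ref{bound}) holds for arbitrary nonmagnetic disorder within the pair approximation. The form of the edge (\ref{main}), its absence in the other channels and the zero-field law (\ref{zero}) have been derived in the conserving $T$-matrix approximation, under the boundedness assumption of Sec.~III. Beyond that approximation, Eq.~(\ref{bound}) shows that the protected weight exceeds $J$ by $\pi\rho/2$ times the variance of $m_\alpha$. Localized states could supply such a variance in any channel.

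For a $g$ factor of two the edge lies at $0.93$~cm$^{-1}$ per tesla. The 285~cm$^{-1}$ $B_{1g}$ phonon of Bi$_2$Sr$_2$CaCu$_2$O$_8$ considered in Ref.~\cite{D94} would need about 300~T, so a direct test requires a low-lying mode. All our formulas also apply to the electronic Raman continuum when $g$ is read as the Raman vertex, and then no phonon has to be matched. At 30~T the edge is at 28~cm$^{-1}$, and at 2~K its thermal scale $2T$ is about 3~cm$^{-1}$. For weak disorder the step grows as $(h/\Delta_0)^3$. The most favorable materials are therefore layered superconductors near the Pauli limit, where $h/\Delta_0$ can reach about one half \cite{YS}, with the field parallel to the layers.

Orbital pair breaking, spin-flip scattering and inelastic scattering lie outside the model and are expected to round the edge. So is a residual interaction in the channel of the phonon, including the $s$-wave pair channel, although it enters through powers of the logarithm and at weak coupling should matter only very close to $2h$. Their quantitative effect remains to be worked out.

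\end{document}
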